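\documentclass[reqno]{amsart}
\usepackage{times,amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}
\usepackage[margin=1.5in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\f}{\mathbb F}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\cD}{{\mathscr D}}
\newcommand{\cN}{{\mathscr N}}
\newcommand{\Cay}{{\sf Cay}}

\begin{document}
\title{Storage codes of rate $3/4$ from row and column parities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that each vertex of a graph holds a bit, and that any one bit must be recoverable from the bits held by the adjacent vertices. A set of assignments with this property is a {\em storage code}. Barg and Z\'emor constructed binary storage codes on triangle-free graphs with $2^{r+1}$ vertices and proved that their rate is exactly $3/4-2^{-r}$.

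We give a two-step proof of their theorem. The code is the set of $2^{r-1}\times4$ binary arrays in which all rows and columns have the same parity, and these arrays are counted by filling in the last column and the last row.

We also observe that no linear storage code on the same graph, over any field, has larger dimension.
\end{abstract}
\maketitle

\section{Introduction}
Let $G(V,E)$ be a graph on $N$ vertices, and write $\cN(v)$ for the neighborhood of a vertex $v$. A {\em storage code} on $G$ is a set of words, with coordinates indexed by $V$, such that two words that agree on $\cN(v)$ always agree at $v$. The {\em rate} of a linear code of dimension $K$ is $K/N$. The notion is due to Mazumdar \cite{Maz} and to Shanmugam and Dimakis \cite{SD}, and it is closely tied to index coding and to guessing games.

\begin{example}\label{ex:16}
Take all $4\times4$ binary arrays $(x_{ij})$ whose four rows and four columns have the same parity. Such an array is specified by this parity and by its upper left $3\times3$ block, so the arrays form a code of rate $10/16$. Let us compare the first row with the second column. The entry $x_{12}$ lies in both and cancels, leaving
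$$
x_{11}=x_{13}+x_{14}+x_{22}+x_{32}+x_{42}.
$$
Group the columns into the pairs $\{1,2\}$ and $\{3,4\}$. Any entry can be recovered in the same way, by comparing its row with the partner of its column; see Figure~\ref{fig:array}. The resulting graph on the $16$ cells is the Clebsch graph.
\end{example}

\begin{figure}[ht]
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c||c|c|}
\hline
\star&\circ&\bullet&\bullet\\\hline
&\bullet&&\\\hline
&\bullet&&\\\hline
&\bullet&&\\\hline
\end{array}
$$
\caption{The entry $\star$ is the sum of the entries $\bullet$. The entry $\circ$ cancels.}
\label{fig:array}
\end{figure}

On a clique, a single parity check gives rate close to one, so the interesting graphs are those without triangles. A conjecture of Christofides and Markstr\"om \cite{CM} would have limited their rate to $1/2$, but the Clebsch graph and a few other examples exceed this value \cite{BKL,CDR}. The main theorem of Barg and Z\'emor \cite{BZ} provides an infinite family of triangle-free coset graphs whose storage codes have rate exactly $3/4-2^{-r}$. Other families are now known to approach rate one \cite{GH,BSY,HX,DHWX,Zab}.

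The purpose of this note is to show that the codes of Barg and Z\'emor are those of Example~\ref{ex:16} with more rows. This proves their theorem, including the exact dimension, without computing or estimating the rank of any matrix.

Section~\ref{sec:background} fixes the notation and reviews the earlier arguments. Section~\ref{sec:main} contains the theorem and its complete proof. Section~\ref{sec:discussion}, which is not needed for that proof, shows that the codes are optimal among linear codes on their graphs and closes with a question.

\section{Background}\label{sec:background}

\subsection{Storage codes on coset graphs}
Let $H$ be a parity-check matrix of a binary code, with $\ell$ independent rows and with distinct nonzero columns, and let $S\subset\f_2^\ell$ be its set of columns. The {\em coset graph} of the code is the Cayley graph $\Cay(\f_2^\ell,S)$, in which $x$ and $y$ are adjacent when $x+y\in S$. It is triangle-free exactly when no three elements of $S$ add to zero. The storage code attached to this graph in \cite{BZ} consists of the functions $f\colon\f_2^\ell\to\f_2$ that satisfy
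\begin{equation}\label{eq:check}
\sum_{t\in S\cup\{0\}}f(x+t)=0\qquad\text{for all }x\in\f_2^\ell .
\end{equation}
In other words, it is the kernel of $I+A$, where $A$ is the adjacency matrix of the graph.

\subsection{Earlier proofs}
Theorem~\ref{thm:main} below states that a certain code of this form, of length $N=2^{r+1}$, has dimension $K=\frac34N-2$. The original proof \cite[Sec.~5]{BZ} develops a general formula for the change in the kernel of an adjacency operator when a coordinate is appended to the generators. The formula has three terms, involving intersections of kernels and images of auxiliary operators, and each term is then evaluated separately.

Two later arguments are shorter, but give only estimates. Barg, Schwartz, and Yohananov \cite[Sec.~5.1]{BSY} write $I+A$ as a sum of two block matrices, of ranks $N/4$ and $4$, and conclude that $K\ge\frac34N-4$. (Their bound on the rate also reads $3/4-2^{-r}$, but their $r$ is one less than ours.) Huang and Xiang \cite[Sec.~2]{HX} split the corresponding element of the group algebra into two terms and compute the dimension of a product of ideals that annihilates both. This gives $K\ge\frac34N-3$, which they combine with the bound $K\le\frac34N$ obtained from a necessary condition in \cite{BZ}.

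The splitting of the generators that we use is the one in these two papers. Our contribution is to read it as an equality between a row parity and a column parity. This identifies every codeword, so the upper and lower bounds on $K$ come from a single count. That count is the classical one for the product of two single parity-check codes \cite{Elias}.

Triangle-free graphs with matrices of low rank have also been studied outside the theory of storage codes, notably by Codenotti, Pudl\'ak, and Resta \cite{CPR}; see \cite{LWZ} for recent results. As we recall it, \cite{CPR} already contains a block matrix of rank $N/4+2$ whose graph is triangle-free. We have not compared it with the family considered here, and we claim no novelty for the graphs or for the value of the rank.

\section{The codes of rate \texorpdfstring{$3/4$}{3/4} as arrays}\label{sec:main}
We recall the construction of \cite{BZ}. The columns of the parity-check matrix of the extended Hamming code are the vectors $(u,1)$, $u\in\f_2^{r-1}$. Append a zero column to this matrix. Then append a row with two ones, one in the new column and the other in an arbitrary old column $(a,1)$. The resulting matrix $H_r$ has the set of columns
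\begin{equation}\label{eq:S}
S=\{(u,1,0): u\in\f_2^{r-1},\ u\ne a\}\cup\{(a,1,1),\ (0,0,1)\}.
\end{equation}
Let $G_r=\Cay(\f_2^{r+1},S)$, and let $\cC_r$ be the storage code defined by \eqref{eq:check}.

The graph $G_r$ is triangle-free. Indeed, if three elements of $S$ add to zero, then the last coordinate shows that they include either both or neither of $(a,1,1)$ and $(0,0,1)$. In the first case the third element is $(a,1,0)$, which is not in $S$. In the second case the sum has a one in coordinate $r$.

\begin{theorem}[Barg and Z\'emor \cite{BZ}]\label{thm:main}
For every $r\ge2$, the length $N=2^{r+1}$ and the dimension $K$ of the storage code $\cC_r$ satisfy
$$
\frac KN=\frac34-\frac1{2^r}.
$$
\end{theorem}

The idea is to arrange the vertices in an array so that each check \eqref{eq:check} takes the shape shown in Figure~\ref{fig:array}.

\begin{proof}
Put $m=2^{r-1}$, $s=(a,1,0)$, $e=(0,0,1)$, and
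$$
U=\f_2^{r-1}\times\{(0,0)\},\qquad W=\{0,\,s,\,e,\,s+e\}.
$$
Since $\f_2^{r+1}=U\oplus W$, a function $f\colon\f_2^{r+1}\to\f_2$ is an $m\times4$ array, with the entry $f(u+w)$ in row $u\in U$ and column $w\in W$.

\smallskip
{\em The checks.} By \eqref{eq:S}, the set $S\cup\{0\}$ is the union of $W$ and $s+U$ with their only common element, $s$, removed. Modulo $2$, removing $s$ is the same as counting it twice, so the check \eqref{eq:check} at the vertex $u+w$ reads
$$
\underbrace{\sum_{w'\in W}f(u+w')}_{\text{parity of row }u}
\;=\;
\underbrace{\sum_{u'\in U}f(u'+w+s)}_{\text{parity of column }w+s}.
$$
As $u$ and $w$ vary, every row is compared with every column. Hence $\cC_r$ is the set of arrays in which all rows and columns have the same parity.

\smallskip
{\em The count.} Choose this parity $c$ and the upper left $(m-1)\times3$ block arbitrarily. The conditions on the first $m-1$ rows determine their last entries, and the conditions on the four columns then determine the last row. The one remaining condition holds automatically: the entries of the whole array add to $4c$, so the last row has parity $4c-(m-1)c=c$, because $m$ is even. Thus each choice gives exactly one codeword, and
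$$
K=1+3(m-1)=3m-2.
$$
Dividing by $N=4m$ proves the theorem.
\end{proof}

\begin{remark}
The theorem is stated in \cite{BZ} for $r\ge4$. For $r=3$, the matrix $H_3$ is a parity-check matrix of the $[5,1]$ repetition code, whose coset graph is the Clebsch graph, and we recover Example~\ref{ex:16}. For every $r$, the subcode found in \cite{HX} is the half of $\cC_r$ with $c=0$.
\end{remark}

\section{Discussion}\label{sec:discussion}

\subsection{Optimality among linear codes}
A storage code need not use all the neighbors of a vertex with coefficient one, as \eqref{eq:check} does. On the graph $G_r$, however, no other linear recovery rule does better. We keep the notation $m=2^{r-1}$ and note that $G_r$ is regular of degree $m+1$.

\begin{proposition}\label{prop:opt}
Let $r\ge2$. Over any field, a linear storage code $\cD$ on $G_r$ has dimension at most $3m-2$.
\end{proposition}

\begin{proof}
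For each vertex $v$, the coordinate at $v$ vanishes on every codeword that vanishes on $\cN(v)$, so on $\cD$ it is a linear combination of the coordinates in $\cN(v)$. This gives a vector $h_v\in\cD^\perp$ supported in $\{v\}\cup\cN(v)$, with $h_v(v)=1$. If every $h_v$ has weight one, then $\cD=0$. We may therefore assume that $h_x(y)\ne0$ for some adjacent vertices $x$ and $y$.

Since $2(m+1)<4m$, there is a vertex $z\notin\cN(x)\cup\cN(y)$. The set $T=\cN(z)$ has size $m+1$ and contains neither $x$ nor $y$. It is independent because $G_r$ is triangle-free, so the vectors $h_v$, $v\in T$, restrict to the unit vectors on $T$. Consequently
$$
g=h_x-\sum_{v\in T}h_x(v)\,h_v
$$
vanishes on $T$. As $x$ and $y$ have no common neighbor, $h_x(v)h_v(y)=0$ for all $v\in T$, and so $g(y)=h_x(y)\ne0$. Therefore $g$ and the $h_v$, $v\in T$, are $m+2$ linearly independent vectors of $\cD^\perp$, and $\dim\cD\le4m-(m+2)$.
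\end{proof}

\subsection{An open problem}
A codeword of any storage code is determined by its coordinates outside an independent set. Taking this set to be a neighborhood shows that a $q$-ary storage code on $G_r$, linear or not, has at most $q^{3m-1}$ words. Can a nonlinear code have more than $q^{3m-2}$? For $r=3$, this question concerns the gap between the bounds $10$ and $11$ given in \cite{CDR} for the guessing number of the Clebsch graph.

\end{document}
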